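\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bO}{{\boldsymbol\Omega}}

\begin{document}

\begin{center}
{\large\bf On the matrix PDEs admitting the block Frobenius reduction, and on the integrable deformations of the method of characteristics}

\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zenchuk and Santini generated soliton equations, through a block Frobenius reduction, from two parent systems: the matrix Burgers hierarchy and a multidimensional matrix equation solvable by characteristics. We extend their construction and prove a converse, for equations written uniformly in the size of the matrices.
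1) We embed both parents in one family of hierarchies, all admitting the reduction. The family depends on an arbitrary function $a(\la)$ in one space dimension, and on an arbitrary skew matrix $\theta(\la)$ in several.
2) We prove that the family is complete: every commuting formal deformation of a nondegenerate pair of flows of the second parent is Miura equivalent to exactly one pair from the family. In several dimensions only Moyal deformations exist.
3) We deduce that the two known parents are, up to formal Miura transformations, the only nondegenerate commuting polynomial PDEs admitting the reduction. We also show that the multidimensional parent has no lattice version retaining a commuting flow. For size-independent explicit schemes, this answers in the negative the discretization problem posed by Zenchuk and Santini.
\end{abstract}

\section{Introduction}

Many PDEs solvable by the inverse spectral transform ($S$-integrable) descend from more elementary matrix equations. Two such parents were identified in \cite{ZS}.
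\begin{enumerate}
\item The equation
\begin{equation}\label{ch}
w_t=\sum_{i=1}^N w_{x_i}\rho_i(w)+[B,w]\sigma(w),
\end{equation}
with $B$ constant and $\rho_i,\sigma$ scalar functions, which is solvable by characteristics ($Ch$-integrable) \cite{SZ}. It generates the KdV, NLS, self-dual Yang-Mills (SDYM) and Calogero equations.
\item The matrix Burgers hierarchy \cite{LRB}, that is, the compatibility conditions of
\begin{equation}\label{hc}
\Psi_x=w\Psi,\qquad \Psi_t=B\,\partial_x^j\Psi,
\end{equation}
which is linearizable ($C$-integrable). It generates the KP, Davey-Stewartson (DS) and $N$-wave equations.
\end{enumerate}
In both cases one imposes the {\bf block Frobenius form}
\begin{equation}\label{frob}
w=\begin{bmatrix}
w^{(1)}&\cdots&w^{(n-1)}&w^{(n)}\\
I&&&0\\
&\ddots&&\vdots\\
&&I&0
\end{bmatrix}
\end{equation}
and eliminates the higher blocks. This leaves open whether there are other parents. In particular, the last section of \cite{ZS} asks for a discretization of (\ref{ch}).

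In this paper we determine all the parents with a nondegenerate long wave limit. We work with equations given by one noncommutative formula for matrices of every size, as is natural when the size and the number of the blocks in (\ref{frob}) are arbitrary. Our results are the following.
\begin{enumerate}
\item We construct (in \S 2) a family of hierarchies containing both parents. We carry out the Frobenius reduction, and obtain Lax pairs and formal solutions, for the whole family at once.
\item We prove (in \S 3) that this family contains, up to Miura transformations, every deformation of a nondegenerate pair of flows (\ref{ch}) for which the two flows still commute. The result holds to all orders and in any dimension. No Lax pair, Hamiltonian structure, conservation law or homogeneity is assumed.
\item We deduce (in \S 4) a converse of the construction of \cite{ZS}, and we settle the discretization problem in this class of equations.
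\end{enumerate}
The table summarizes the family.
\begin{center}\small
\begin{tabular}{l|l|l}
data&parent&generated systems\\ \hline
$a=0$, $\theta=0$&equation (\ref{ch})&KdV, NLS, SDYM, Calogero\\
$N=1$, $a$ constant&matrix Burgers&KP, DS, $N$-wave\\
$N=1$, $a$ linear&lattice Burgers&their semi-discrete analogues\\
$N\ge2$, $\theta$ constant&Moyal version of (\ref{ch})&noncommutative SDYM\\
any $a(\la)$ or $\theta(\la)$&equation (\ref{flow})&equation (\ref{zc})
\end{tabular}
\end{center}

We close the introduction with the related work.
i) The construction of \cite{ZS} was extended to an equation of vector field type in \cite{Z}. Chvartatskyi, M\"uller-Hoissen and Stoilov \cite{CMS} treat the known parents as instances of one equation in bidifferential calculus, and give semi-discrete and discrete versions of $w_t=w_xw$ (see also \cite{LRB}). They report finding no such analogue of the multidimensional equation, and give no classification.
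ii) Classification of deformations modulo Miura transformations is the program of Dubrovin and Zhang \cite{DZ}. For the scalar Hopf hierarchy in one dimension see \cite{ALM,BR,HI}; our $a(\la)$ is a matrix counterpart of the viscous central invariant of \cite{ALM}.
iii) Olver and Wang \cite{OW} classified homogeneous (1+1)-dimensional equations on associative algebras by the symbolic method, a variant of which we use. The idea of testing a dispersion law on its three-wave resonances is due to Zakharov and Schulman \cite{ZSch}.
iv) The Moyal SDYM equation and noncommutative twistor spaces are known \cite{T,KKO}, and the division argument of \S 2 is modeled on Sato theory \cite{OSTT}. Our main contribution is the completeness theorem of \S 3 and its consequences.

\section{A common family for the $C$- and $Ch$-integrable parents}

\subsection{Matrix PDEs and their symbols}

Throughout, $\cO$ denotes either the polynomials or the formal power series over $\CC$ in the variables $\la,\la_0,\la_1,\dots$. Let $\cA$ be the algebra of finite sums of noncommutative expressions
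\begin{equation}\label{word}
\sum_{j_0,\dots,j_m}c_{j_0\dots j_m}\,w^{j_0}(\partial^{\alpha_1}w)w^{j_1}\cdots(\partial^{\alpha_m}w)w^{j_m},
\end{equation}
where the $\alpha_i$ are nonzero multi-indices and $c=\sum c_{j_0\dots j_m}\la_0^{j_0}\cdots\la_m^{j_m}\in\cO$. We call $m$ the {\bf length} and $\sum|\alpha_i|$ the {\bf degree}. The expressions of positive length span $\cA_+$. We denote by $\partial_X$ the derivative along the flow $w_t=X$, and put $[X,Y]=\partial_XY-\partial_YX$. For $\rho=(\rho_1,\dots,\rho_N)$ let
\[
K_\rho=\sum_i w_{x_i}\rho_i(w).
\]

Evaluate $X\in\cA$ on the bidiagonal matrix
\[
W=\sum_{i=0}^n\la_iE_{ii}+\sum_{i=1}^ne^{k_i\cdot x}E_{i-1,i},\qquad k_i\in\CC^N .
\]
The $(0,n)$ entry has the form $X(01\dots n)e^{(k_1+\dots+k_n)\cdot x}$. We call $X(01\dots n)$ the $n$-th {\bf symbol} of $X$. It is a polynomial in the $k_i$ over $\cO$, and this ring has unique factorization. When indices are skipped, a step from $i$ to $j$ carries the wave vector $k_{i+1}+\dots+k_j$. Thus $X(023)$ is the second symbol at $(\la_0,\la_2,\la_3;k_1+k_2,k_3)$. We write $\la_{ij}=\la_i-\la_j$ and $\rho[\la,\mu]=(\rho(\la)-\rho(\mu))/(\la-\mu)$.

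Symbols obey three rules.
\begin{itemize}
\item[(S1)] The symbols of (\ref{word}) vanish for $n<m$, and the $m$-th is $c\,k_1^{\alpha_1}\cdots k_m^{\alpha_m}$. Hence the symbols determine $X$. The $m$-th symbols of elements of length $m$ are exactly the polynomials vanishing whenever some $k_i=0$.
\item[(S2)] At $k_i=0$, with a hat denoting omission,
\[
\la_{i-1,i}\,X(0\dots n)=X(0\dots\widehat{i}\dots n)-X(0\dots\widehat{i-1}\dots n).
\]
\item[(S3)] For $X\in\cA_+$,
\[
(\partial_XY)(0\dots n)=\sum_{0\le i<j\le n}X(i\dots j)\,Y(0\dots i\,j\dots n).
\]
\end{itemize}
Indeed, up to exponentials, the entries of $W^j$ are the divided differences of $\la^j$ (Opitz's formula), while $\partial^\alpha W$ has only the entries $k_i^\alpha$. This gives (S1), and (S2) is the recursion for divided differences. Next, take a triangular matrix with diagonal $\la_i$ and upper entries $b_{ij}e^{(k_{i+1}+\dots+k_j)\cdot x}$. On it, the corner entry of $Y$ is the exponential times
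\begin{equation}\label{path}
\sum_{0=i_0<\dots<i_s=n}Y(i_0\dots i_s)\,b_{i_0i_1}\cdots b_{i_{s-1}i_s}.
\end{equation}
Linearizing this at $W$ in the direction $X(W)$ gives (S3).

With $\Delta X=X(01)+X(12)-X(02)$, we obtain for $X,Y\in\cA_+$
\begin{equation}\label{br}
[X,Y](01)=0,\qquad [X,Y](012)=\Delta X\;Y(012)-\Delta Y\;X(012).
\end{equation}
For $K=K_\rho$,
\begin{equation}\label{Ksym}
K(01)=k_1\cdot\rho(\la_1),\quad K(012)=k_1\cdot\rho[\la_1,\la_2],\quad \Delta K=\la_{12}K(012).
\end{equation}

\subsection{The commuting flows}

Adjoin to $\cA$ a central variable $\la$, and take formal power series in $\ep$. We define a product in two cases.

If $N=1$, choose $a(\la,\ep)\in\ep\cO[[\ep]]$, put $\theta=0$, and set
\begin{equation}\label{starC}
F*G=\sum_{j\ge0}\frac1{j!}\big((a\partial_\la)^jF\big)\,\partial_x^jG,\qquad
\Phi_k(\la)=e^{ka\partial_\la}\la .
\end{equation}
If $N\ge2$, choose a skew matrix $\theta(\la,\ep)$ with entries in $\ep\cO[[\ep]]$, and set
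\begin{equation}\label{starM}
F*G=F\exp\Big(\sum_{i,j}\theta^{ij}\overleftarrow{\partial_{x_i}}\,\overrightarrow{\partial_{x_j}}\Big)G,\qquad \Phi_k(\la)=\la .
\end{equation}
To a vector $r(\la,\ep)\in\cO[[\ep]]^N$ associate, respectively, the {\bf dispersion law}
\begin{equation}\label{Om}
\Omega(\la,k)=\int_0^kr(\Phi_s(\la))\,ds\qquad\mbox{or}\qquad\Omega(\la,k)=k\cdot r(\la).
\end{equation}
In both cases
\begin{equation}\label{group}
\Phi_k\circ\Phi_l=\Phi_{k+l},\qquad \Omega(\Phi_l(\la),k)+\Omega(\la,l)=\Omega(\la,k+l).
\end{equation}
Moreover, for $X,Y\in\cA$,
\[
(Xf(\la))*(Yg(\la))=f(\Phi_l(\la))\,g(\la)\,e^{\theta(k,l)}\,XY,
\]
where $k,l$ stand for the gradients acting on $X$ and $Y$, and $\theta(k,l)=\sum\theta^{ij}k^il^j$. Hence the first identity (\ref{group}) and the bilinearity of $\theta$ make $*$ associative. The second says that $\delta_r=\Omega(\la,\partial_x)$ is a derivation of $*$. The derivations $\delta_r$ commute with each other and annihilate functions of $\la$.

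Every $F$ has a unique decomposition
\begin{equation}\label{div}
F=C*(\la-w)+R(F),\qquad R(F)\ \mbox{independent of }\la .
\end{equation}
At $\ep=0$ this is ordinary right division, with $R(\sum F_j\la^j)=\sum F_jw^j$. The higher orders follow recursively by the same division. Our hierarchy is
\begin{equation}\label{flow}
w_t=P_r:=R(\delta_rw).
\end{equation}
At $\ep=0$ it reduces to $w_t=K_\rho$, where $\rho=r|_{\ep=0}$.

{\bf These flows commute.} Indeed, by (\ref{div}) the derivation $\nabla_r=\partial_{P_r}-\delta_r$ satisfies
\begin{equation}\label{ideal}
\nabla_r(\la-w)=C_r*(\la-w),
\end{equation}
so it preserves the left ideal generated by $\la-w$. Each $\partial_X$ commutes with each $\delta_r$, so the commutator of $\nabla_r$ and $\nabla_{\tilde r}$ is $\partial_{[P_r,P_{\tilde r}]}$. Applying it to $\la-w$ shows that $[P_r,P_{\tilde r}]$ lies in the ideal. Since it is independent of $\la$, it vanishes.

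We shall need two symbols of $P_r$. The zeroth symbol of $\delta_rw=C_r*(\la-w)+P_r$ gives $C_r(0)=P_r(0)=0$. The first gives $\Omega(\la,k_1)=C_r(01)(\la-\la_1)+P_r(01)$. Evaluating the second at $\la=\la_2$, we find
\begin{equation}\label{Psym}
P_r(01)=\Omega(\la_1,k_1),\qquad
P_r(012)=\Omega[\la_1,\Phi_{k_2}(\la_2);k_1]\;e^{\theta(\la_2;k_1,k_2)},
\end{equation}
where the divided difference refers to the first argument of $\Omega$.

For commuting constant matrices $B$, one may also use the inner derivations $\delta F=B\sigma(\la)*F-F*B\sigma(\la)$. They commute among themselves and with the $\delta_r$. The same argument then gives further commuting flows $w_t=R(\delta w)$, which deform the last term of (\ref{ch}).

\subsection{Block Frobenius structure, Lax pairs and $S$-integrable PDEs}

In the rest of \S 2 the data are polynomial in $\la$ at each order in $\ep$. Let $w$ have the form (\ref{frob}), let $B$ be block diagonal with equal blocks, and let $\delta$ be any of the above derivations. Then $\delta$ acts blockwise, and all block rows of $\delta w$ except the first vanish. Division (\ref{div}) acts row by row, so the same holds for $R(\delta w)$. Therefore {\bf every flow of the family preserves the Frobenius form}.

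Multiply (\ref{ideal}) on the right by the column $(\la^{n-1}I,\dots,\la I,I)^T$. The product of $\la-w$ with this column is $(\psi,0,\dots,0)^T$, where $\psi=\la^nI-\sum_jw^{(j)}\la^{n-j}$. For two flows we obtain the {\bf Lax pair}
\[
\psi_t-\delta\psi=U*\psi,\qquad \psi_\tau-\tilde\delta\psi=\tilde U*\psi,
\]
where $U,\tilde U$ are the upper left blocks of the two quotients. The coefficients of the powers of $\la$ give the chains for the blocks $w^{(j)}$. Since $\psi$ is monic, it can be cancelled from the compatibility condition, which becomes
\begin{equation}\label{zc}
(\partial_\tau-\tilde\delta)U-(\partial_t-\delta)\tilde U+U*\tilde U-\tilde U*U=0 .
\end{equation}
For $a=0$ and $\theta=0$ this is the construction of \cite[\S 3]{ZS}. Three other cases deserve mention.

\paragraph{Burgers and KP.}
For $a=\ep$, the product (\ref{starC}) is the composition of differential operators, with $\la=\ep\partial_x$. The choice $r=\la$ gives $w_t=w_xw+\frac\ep2w_{xx}$. For $\ep=1$, the derivation defined by $B\la^j$ gives the compatibility condition of (\ref{hc}). Then (\ref{zc}) is the Zakharov-Shabat equation behind the examples of \cite[\S 2]{ZS}.

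\paragraph{Lattice Burgers.}
For $a=\ep\la$ we have $\Phi_k=\la e^{\ep k}$, so $\la$ acts as the shift by $\ep$. The choice $r=\la^j$ gives the hierarchy of \cite{LRB},
\begin{equation}\label{latt}
w_t=\frac{w(x+j\ep)-w(x)}{j\ep}\;w(x+(j-1)\ep)\cdots w(x+\ep)w(x).
\end{equation}

\paragraph{Deformations of SDYM.}
Let $N=2$, $r=(\la,0)$, $\tilde r=(0,\la)$ and $\theta^{12}=\ep\vartheta(\la)$. Then
\begin{align*}
w_t&=w_xw+\ep(w_{xx}w_y-w_{xy}w_x)\vartheta(w)+O(\ep^2),\\
w_\tau&=w_yw+\ep(w_{xy}w_y-w_{yy}w_x)\vartheta(w)+O(\ep^2).
\end{align*}
For constant $\vartheta$ we have $U=u_x$ and $\tilde U=u_y$, with $u=w^{(1)}$. Then (\ref{zc}) is the noncommutative SDYM equation $u_{x\tau}-u_{yt}+u_x*u_y-u_y*u_x=0$.

\subsection{Construction of solutions}

Given a smooth matrix $w_0(x)$, let $F=e^{t\delta}(\la-w_0)$, a formal solution of the linear equation $F_t=\delta F$. Factor it as
\[
F=T*(\la-w),\qquad T=I+O(t),\quad w=w_0+O(t);
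\]
each order in $t$ requires one division by $\la-w_0$. Since $T$ is invertible, $(\partial_t-\delta)(\la-w)$ is a left multiple of $\la-w$, that is, $w_t=R(\delta w)$. For $\delta=\delta_r$ and $\ep=0$ we have $F=\la-w_0(x+t\rho(\la))$, and we recover the method of characteristics.

\section{Completeness of the family}

Fix $\rho,\tilde\rho\in\cO^N$, and let $K=K_\rho$, $\tilde K=K_{\tilde\rho}$. We call the pair {\bf nondegenerate} if the following hold.
\begin{itemize}
\item[(A1)] $\rho'$ and $\tilde\rho'$ are linearly independent over $\CC$.
\item[(A2)] The $2N$ components of $\rho[\la,\mu]$ and $\tilde\rho[\la,\mu]$ have no common factor. For power series we require that one of them be nonzero at the origin.
\item[(A3)] If $N\ge2$, the Taylor coefficients of $\rho'$ and $\tilde\rho'$ are not all parallel to one vector.
\end{itemize}
Condition (A1) says that the flows are independent modulo translations. Condition (A3) says that the pair does not reduce to one space variable. For polynomials, (A2) holds as soon as one component has degree one. In particular, the pairs generating SDYM and its multidimensional generalizations in \cite[\S 3.3]{ZS} are nondegenerate.

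An {\bf integrable deformation} is a pair $P,\tilde P\in\cA_+[[\ep]]$ which equals $K,\tilde K$ at $\ep=0$ and satisfies $[P,\tilde P]=0$. A {\bf Miura transformation} is a change of variable $w\mapsto w+\ep Y$ with $Y\in\cA_+[[\ep]]$. Working in $\cA_+$ means that constant matrices remain solutions.

\begin{theorem}\label{main}
Every integrable deformation of a nondegenerate pair is Miura equivalent to a pair $P_r,P_{\tilde r}$ of flows (\ref{flow}), with $r=\rho$ and $\tilde r=\tilde\rho$ at $\ep=0$. The data $(r,\tilde r,a)$ for $N=1$, and $(r,\tilde r,\theta)$ for $N\ge2$, are uniquely determined by the deformation. All such data occur.
\end{theorem}

The last assertion was proved in \S 2.2. The commutator with $B$ is a derivation commuting with the $\partial_{x_i}$, and may be counted as one of them. So the theorem also covers the last term of (\ref{ch}), for deformations in which $B$ enters only through commutators.

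We first find the dispersion law, and then show that it leaves only $\theta$ free. Boldface denotes pairs, $\bX=(X,\tilde X)$, and $\bX\wedge\bZ=X\tilde Z-\tilde XZ$.

\subsection{Two division rules}

Define
\[
L_n=\sum_{i=1}^nK(i-1\;i)-K(0n)=\sum_{i=1}^{n-1}\la_{in}\;k_i\cdot\rho[\la_i,\la_n],
\]
and likewise $\tilde L_n$.

\begin{lemma}\label{division}
(a) Let $\bK(012)\wedge\bZ=0$. If $N=1$, assume also that $\bZ=0$ at $k_1=0$. Then $\bZ=g\,\bK(012)$.

(b) If $n\ge3$ and $\bL_n\wedge\bZ=0$, then $\bZ=g\,\bL_n$.

Here $\bZ$ and $g$ are polynomial in the $k_i$ over $\cO$.
\end{lemma}

\begin{proof}
We use the following observation.
\begin{itemize}
\item[($\star$)] There is no relation $\tilde\rho[\la,\mu]=c\,\rho[\la,\mu]$ with a fraction $c$ independent of one of $\la,\mu$.
\end{itemize}
Indeed $c$ is symmetric, so it would be constant, against (A1).

(a) For $N=1$, cancel $k_1$ and use (A2). For $N\ge2$ it suffices to show that the linear forms $K(012)$ and $\tilde K(012)$ in $k_1$ are coprime. A common factor free of $k_1$ is excluded by (A2). A common factor containing $k_1$ makes the forms proportional, so $\tilde\rho(\la_i)-\tilde\rho(\la_j)=c_{ij}(\rho(\la_i)-\rho(\la_j))$ with $c_{ij}=c(\la_i,\la_j)$. Then
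\[
(c_{12}-c_{13})(\rho(\la_1)-\rho(\la_2))+(c_{23}-c_{13})(\rho(\la_2)-\rho(\la_3))=0 .
\]
By ($\star$), $c_{12}\ne c_{13}$, so the two vectors are parallel. Differentiating their exterior product in $\la_1$ and $\la_3$ shows that $\rho'(\la_1)$ is parallel to $\rho'(\la_3)$. Thus $\rho'$ has a constant direction, and $\tilde\rho'$ has the same one. This contradicts (A3).

(b) By (A2), an irreducible common factor of $L_n,\tilde L_n$ free of the $k_i$ would divide both $\la_{1n}$ and $\la_{2n}$, which is impossible. Any other common factor gives $\tilde\rho[\la_i,\la_n]=c\,\rho[\la_i,\la_n]$ for $i=1,2$, with the same $c$. Then $c$ depends only on $\la_n$, against ($\star$).
\end{proof}

\subsection{Derivation of the dispersion law}

\begin{lemma}\label{disp}
The first symbols of an integrable deformation are $\bP(01)=\bO(\la_1,k_1)$, where $\Omega,\tilde\Omega$ are given by (\ref{Om}) for some $r,\tilde r$ and, if $N=1$, a common $a$.
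\end{lemma}

\begin{proof}
By (\ref{br}), commutativity implies
\begin{equation}\label{res}
\Delta\bP\wedge\bP(012)=0 .
\end{equation}

{\it Step 1: $\bP(01)$ does not depend on $\la_0$.}
Let $\bS=\bP(012)|_{k_1=0}$. By (S2), $\bS$ is the divided difference of the first symbol in its first argument. So it is symmetric in $\la_0,\la_1$, and $\Delta\bP=-\la_{01}\bS$ at $k_1=0$. The part of (\ref{res}) linear in $k_1$ is therefore
\[
\big(\Delta\bP+\la_{01}\bP(012)\big)_{\rm lin}\wedge\bS=0 .
\]
The first factor is $\la_{02}\bK(012)+O(\ep)$. If $\bS\ne0$, its lowest coefficient $(S_*,\tilde S_*)$ in $\ep$ satisfies $\tilde S_*\rho[\la_1,\la_2]=S_*\tilde\rho[\la_1,\la_2]$, and $S_*\neq0$. The ratio $\tilde S_*/S_*$ is then independent of $\la_0$, and by symmetry of $\la_1$. This contradicts ($\star$). Hence $\bS=0$, and $\bP(01)=\bO(\la_1,k_1)$ with $\bO(\la,0)=0$. Let $k\cdot r$ and $k\cdot\tilde r$ be the parts of $\Omega$ and $\tilde\Omega$ linear in $k$.

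{\it Step 2: the two laws have a common resonance.}
We claim that $\Delta\bP=G\,\bP(012)$, with $G=\la_{12}+O(\ep)$. Suppose that $\Delta\bP-G\,\bP(012)=\ep^j\bZ+O(\ep^{j+1})$ for a partial sum $G$. Then $\bK(012)\wedge\bZ=0$ by (\ref{res}), and $\bZ=0$ at $k_1=0$ by Step 1. Lemma \ref{division}(a) supplies the next term of $G$.

Solve $G=0$ for $\la_1$ as a series $\Phi=\la_2+O(\ep)$. Writing $\la$ for $\la_2$, we obtain
\begin{equation}\label{add}
\bO(\Phi,k_1)+\bO(\la,k_2)=\bO(\la,k_1+k_2).
\end{equation}
For any two series $\mu,\mu'$ equal to $\la$ at $\ep=0$, we have $\Omega[\mu,\mu';k_1]=k_1\cdot\rho'(\la)+O(\ep)\ne0$. So (\ref{add}) has only one solution of this form. It follows that $\Phi=\Phi(\la;k_1,k_2)$ is independent of $\la_0$, and that $\Phi(\la;k_1,0)=\la$.

{\it Step 3: $\Phi$ is a group action.}
Put
\begin{align*}
\mu&=\Phi(\la;k_1+k_2,k_3),&\nu&=\Phi(\mu;k_1,k_2),\\
\mu'&=\Phi(\la;k_2,k_3),&\nu'&=\Phi(\la;k_1,k_2+k_3).
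\end{align*}
By (\ref{add}), both $\bO(\nu,k_1)+\bO(\mu,k_2)$ and $\bO(\nu',k_1)+\bO(\mu',k_2)$ equal $\bO(\la,k_1+k_2+k_3)-\bO(\la,k_3)$. Therefore
\[
(\nu-\nu')\,\bO[\nu,\nu';k_1]+(\mu-\mu')\,\bO[\mu,\mu';k_2]=0 .
\]
We claim that $\mu=\mu'$ and $\nu=\nu'$. This is clear if the determinant of this $2\times2$ system is nonzero, and also if $\Phi=\la$.

Suppose that the determinant vanishes identically and $\Phi\ne\la$. At $k_3=0$ we get
\begin{equation}\label{det}
\bO_\la(\Phi(\la;k_1,k_2),k_1)\wedge\bO_\la(\la,k_2)=0 .
\end{equation}
Choose $i$ with $\rho_i'\ne0$, and let ${\bf s}=(r_i',\tilde r_i')$. The part of (\ref{det}) linear in $k_2$ gives $\bO_\la(\la,k)\wedge{\bf s}(\la)=0$ identically. All these pairs are nonzero, so (\ref{det}) becomes ${\bf s}(\Phi)\wedge{\bf s}(\la)=0$. At the lowest order of $\Phi-\la$ in $\ep$, this gives ${\bf s}_0'\wedge{\bf s}_0=0$ for ${\bf s}_0={\bf s}|_{\ep=0}$. So ${\bf s}_0$ has a constant direction. But $(k\cdot\rho',k\cdot\tilde\rho')$ is parallel to ${\bf s}_0$, which contradicts (A1). The claim follows.

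The equality $\mu=\mu'$ says that $\Phi(\la;k_1,k_2)=\Phi_{k_2}(\la)$ is independent of $k_1$. Then $\nu=\nu'$ and (\ref{add}) are exactly the identities (\ref{group}), for both laws.

{\it Step 4: integration.}
Write $\Phi_k=\la+k\cdot V(\la)+O(k^2)$, where $V=O(\ep)$. Differentiating (\ref{group}) at $k=0$ gives
\[
\nabla_l\Phi_l=V(\Phi_l),\qquad \nabla_l\Omega(\la,l)=r(\Phi_l),\qquad \nabla_l\tilde\Omega(\la,l)=\tilde r(\Phi_l).
\]
For $N=1$ this is the assertion, with $a=V$. For $N\ge2$, equality of the mixed derivatives at $l=0$ shows that $V'$, $r'$ and $\tilde r'$ are all parallel to $V$. If $V\ne0$, its lowest coefficient in $\ep$ therefore has a constant direction, and $\rho',\tilde\rho'$ are parallel to it. This contradicts (A3). Hence $V=0$, $\Phi_l=\la$, and both laws are linear in $k$.
\end{proof}

\subsection{Deformations that do not change the dispersion law}

For a skew matrix $\vartheta(\la)$, let $\bM_\vartheta$ be the coefficient of $\ep$ in the pair $(P_\rho,P_{\tilde\rho})$ with $\theta=\ep\vartheta$. For $N=1$ put $\bM_\vartheta=0$. By (\ref{Psym}),
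\begin{equation}\label{Msym}
\bM_\vartheta(01)=0,\qquad\bM_\vartheta(012)=\vartheta(\la_2;k_1,k_2)\,\bK(012).
\end{equation}

\begin{lemma}\label{coc}
Let $X,\tilde X\in\cA_+$ satisfy
\begin{equation}\label{lin}
[K,\tilde X]=[\tilde K,X],\qquad\bX(01)=0 .
\end{equation}
Then $\bX=\bM_\vartheta+[\bK,Y]$ for some $\vartheta$ and some $Y\in\cA_+$.
\end{lemma}

\begin{proof}
Both $\bM_\vartheta$ and $[\bK,Y]$ satisfy (\ref{lin}), so we may subtract them freely. By (\ref{br}) and (\ref{Ksym}), $\bK(012)\wedge\bX(012)=0$. By (S2), $\bX(012)$ vanishes at $k_1=0$ and at $k_2=0$. Lemma \ref{division}(a) gives
\[
\bX(012)=g(012)\,\bK(012),\qquad g|_{k_2=0}=0 .
\]
For $\bX=[\bK,Y]$ this function is
\begin{equation}\label{gY}
g_Y=\la_{12}Y(012)-\Delta Y,\qquad\mbox{and}\qquad
g_Y|_{k_1=0}=\la_{02}\frac{Y(02)-Y(12)}{\la_{01}} .
\end{equation}

{\it Step 1: the third symbol.}
Put $p=g(012)+g(023)$ and $q=g(013)+g(123)$. By (S3),
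\begin{align*}
[K,X](0123)={}&L_3X(0123)+K(012)X(023)+K(123)X(013)\\
&-K(023)X(012)-K(013)X(123).
\end{align*}
So (\ref{lin}) gives
\[
\bL_3\wedge\bX(0123)+p\,\bK(012)\wedge\bK(023)+q\,\bK(123)\wedge\bK(013)=0 .
\]
From (\ref{Ksym}),
\begin{equation}\label{L3}
\bL_3=\la_{12}\bK(012)+\la_{23}\bK(023)=\la_{23}\bK(123)+\la_{13}\bK(013).
\end{equation}
After multiplication by $\la_{23}$, each term of the previous equation is thus a wedge product with $\bL_3$. Lemma \ref{division}(b) yields a function $H$ with
\begin{equation}\label{H}
\la_{23}\bX(0123)-p\,\bK(012)+q\,\bK(013)=H\,\bL_3 .
\end{equation}

We restrict (\ref{H}) in three ways. At $\la_2=\la_3$ we have $\bK(013)=\bK(012)$, so $q-p=\la_{12}H$. Hence
\begin{equation}\label{diag}
g(012)+g(023)=g(013)+g(123)\qquad\mbox{at }\la_1=\la_2=\la_3 .
\end{equation}
At $k_1=0$ we have $\bK(012)=\bK(013)=0$ and $\bK(023)=\bK(123)$. So (S2) gives
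\begin{equation}\label{H1}
H=\frac{g(023)-g(123)}{\la_{01}}\qquad\mbox{at }k_1=0 .
\end{equation}
At $k_2=0$ we have $\bK(123)=0$, $g(012)=0$ and $\la_{12}\bX(0123)=\bX(013)-\bX(023)$. Using (\ref{L3}), we get
\begin{equation}\label{H2}
\la_{13}H=\la_{13}\frac{g(013)-g(023)}{\la_{12}}+g(123)\qquad\mbox{at }k_2=0 .
\end{equation}

{\it Step 2: removal of $g$ at $k_1=0$.}
By (\ref{H2}), $\la_{13}$ divides $g(123)|_{k_2=0}$. After relabeling, this says that $g(012)|_{k_1=0}=\la_{02}f(\la_0,\la_1,\la_2;k_2)$, where $f$ vanishes at $k_2=0$. Write $f_{ij}=f(\la_i,\la_j,\la_3;k_3)$. Comparing (\ref{H1}) and (\ref{H2}) at $k_1=k_2=0$ gives
\[
\frac{\la_{03}f_{02}-\la_{13}f_{12}}{\la_{01}}=\la_{03}\frac{f_{01}-f_{02}}{\la_{12}}+f_{12},
\]
which simplifies to $\la_{02}f_{02}=\la_{01}f_{01}+\la_{12}f_{12}$. Set $\la_2=\la_3$ and define $y(\la,\mu;k)=(\la-\mu)f(\la,\mu,\mu;k)$. Then
\[
\la_{01}f_{01}=y(\la_0,\la_3;k_3)-y(\la_1,\la_3;k_3).
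\]
Let $Y$ have length one and first symbol $y$. By (\ref{gY}), $g_Y=g$ at $k_1=0$. After subtracting $[\bK,Y]$, the function $g$ vanishes both at $k_1=0$ and at $k_2=0$.

{\it Step 3: removal of $g$.}
Now (\ref{diag}) at $k_1=0$ shows that $g(\la_0,\la,\la;k_1,k_2)$ does not depend on $\la_0$. Call it $\gamma(k_1,k_2)$, with $\la$ as a parameter. Equation (\ref{diag}) reads
\[
\gamma(k_1,k_2)+\gamma(k_1+k_2,k_3)=\gamma(k_1,k_2+k_3)+\gamma(k_2,k_3).
\]
Let $\beta(k)$ be the differential of $\gamma(k,\cdot)$ at $0$, viewed as a polynomial one-form on $\CC^N$. Differentiating in $k_3$ at $0$ gives
\[
d_{k_2}\gamma(k_1,k_2)=\beta(k_1+k_2)-\beta(k_2).
\]
So $d\beta$ is translation invariant. Hence $\beta=\vartheta(k,dk)+dz$, with $\vartheta$ skew and $z$ a polynomial in $k$ vanishing at $0$. Integrating from $k_2=0$, we get
\[
\gamma(k_1,k_2)=\vartheta(k_1,k_2)+z(k_1+k_2)-z(k_1)-z(k_2).
\]
Subtract $\bM_\vartheta+[\bK,Y]$, where $Y$ has length one and first symbol $z(\la_1;k_1)$. By (\ref{Msym}) and (\ref{gY}), the new $g$ still vanishes at $k_1=0$ and at $k_2=0$, and it also vanishes at $\la_1=\la_2$. By (S1), $g/\la_{12}$ is the second symbol of some $Y$ of length two. One more subtraction gives $g=0$.

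{\it Step 4: the higher symbols.}
Suppose that the symbols of $\bX$ of order less than $m$ vanish, where $m\ge3$. By (S3), the $m$-th symbol of (\ref{lin}) is $\bL_m\wedge\bX(0\dots m)=0$. So $\bX(0\dots m)=y\,\bL_m$, by Lemma \ref{division}(b). At each $k_i=0$ the left side vanishes and $\bL_m$ does not, so $y$ vanishes there. Thus $y$ is the $m$-th symbol of some $Y$ of length $m$. Subtracting $[\bK,Y]$ removes the $m$-th symbol of $\bX$ and creates no lower one. It does not raise the maximal degree, because $\bL_m$ is linear in the $k_i$. The length never exceeds the degree, so we reach $\bX=0$ in finitely many steps.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\paragraph{Invariance of the first symbol.}
Suppose that the Miura transformation $w\mapsto T(w)$ takes $P$ to $Q$, so that $\partial_PT=Q(T(w))$. By (S3) and (\ref{path}), and since $T(01)=1+O(\ep)$,
\begin{equation}\label{inv}
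P(01)=Q(01),\qquad T(02)P(012)+T(012)\,\Delta P=T(01)T(12)\,Q(012).
\end{equation}

\paragraph{Reduction to the normal form.}
Take $r,\tilde r$, and $a$ if $N=1$, from Lemma \ref{disp}. Let ${\bf Q}_\theta$ be the pair (\ref{flow}) with these data. By (\ref{Psym}) it has the same first symbols as $\bP$, for every $\theta$. Suppose that
\[
\bP={\bf Q}_\theta+\ep^j\bX+O(\ep^{j+1}),
\]
as is true for $j=1$ and $\theta=0$. Both pairs commute, so $\bX$ satisfies (\ref{lin}). By Lemma \ref{coc}, $\bX=\bM_\vartheta+[\bK,Y]$. Modulo $\ep^{j+1}$, passing to the variable $w-\ep^jY$ subtracts $\ep^j[\bK,Y]$ from $\bP$, and replacing $\theta$ by $\theta+\ep^j\vartheta$ adds $\ep^j\bM_\vartheta$ to ${\bf Q}_\theta$. The two pairs now agree to one more order, and their first symbols still coincide by (\ref{inv}). The successive transformations and the successive $\theta$ converge as formal series in $\ep$.

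\paragraph{Uniqueness.}
The first symbols determine $r$ and $\tilde r$. For $N=1$ they also determine $a$, because $\partial_k^2\Omega|_{k=0}=a\,r'$. For $N\ge2$, let $\Gamma(k_1,k_2)$ be $P(012)$ at $\la_0=\la_1=\la_2=\la$, where $\Delta P=0$. Let $m(k)$ be the first symbol of $T$ at equal $\la$'s. With $Q=P_r$, equations (\ref{inv}) and (\ref{Psym}) give
\[
m(k_1+k_2)\,\Gamma(k_1,k_2)=m(k_1)m(k_2)\,(k_1\cdot r')\,e^{\theta(k_1,k_2)} .
\]
Exchanging $k_1$ and $k_2$ eliminates $m$:
\begin{equation}\label{theta}
(k_2\cdot r')\,\Gamma(k_1,k_2)=e^{2\theta(k_1,k_2)}\,(k_1\cdot r')\,\Gamma(k_2,k_1).
\end{equation}
Since $\Gamma\ne0$, this determines $\theta$ from $P$. \qed

\section{Converse of the Frobenius construction, and discretization}

\subsection{From the Frobenius reduction to $C$- and $Ch$-integrability}

Let $P$ be a noncommutative differential polynomial with scalar coefficients. We say that it {\bf admits the Frobenius reduction} if, for every matrix function (\ref{frob}), all block rows of $P(w)$ except the first vanish.

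\begin{theorem}\label{conv}
If $P$ admits the Frobenius reduction, then $P=K_\rho$ plus terms of degree at least two. Let $P,\tilde P$ admit the reduction and commute, and let the pair $\rho,\tilde\rho$ be nondegenerate. Rescale $x,t$ so that each derivative carries a factor $\ep$. Then $P,\tilde P$ is Miura equivalent either to the $Ch$-integrable pair $K_\rho,K_{\tilde\rho}$, or to a pair of $C$-integrable matrix Burgers flows. The second case occurs only for $N=1$.
\end{theorem}

\begin{proof}
By rescaling $x$, each homogeneous part of $P$ admits the reduction. Take scalar blocks and $n$ large. Evaluate at a point where $w$ is the lower shift matrix $J$, where $w_{x_i}=E_{1n}$, and where the other first derivatives vanish. For the part $h(w)$ of degree zero, the last row of $h(J)$ lists the coefficients of $h$, so $h=0$. A monomial $w^pw_{x_i}w^q$ takes the value $E_{1+p,n-q}$, so only $p=0$ can occur. This proves the first assertion. After rescaling, $P,\tilde P$ is an integrable deformation, with $r=\rho$ and $\tilde r=\tilde\rho$.

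Let $N=1$. Then $a=\ep\alpha(\la)$ with $\alpha$ a polynomial. Since $\Omega$ is polynomial in $k$, we have $(\alpha\partial_\la)^j\rho=0$ for large $j$. If $\deg\alpha\ge1$, the operator $\alpha\partial_\la$ maps nonconstant polynomials to nonconstant ones. So $\alpha$ is constant. This gives Burgers flows if $\alpha\ne0$, and $K_\rho,K_{\tilde\rho}$ if $\alpha=0$.

Let $N\ge2$. Replacing $k_1$ by $sk_1$ in (\ref{theta}) gives $A_1(s)=e^{2s\theta(k_1,k_2)}A_2(s)$, where $A_1,A_2$ are nonzero polynomials in $s$. Hence $A_1'A_2-A_1A_2'=2\theta(k_1,k_2)A_1A_2$. Comparing degrees in $s$ gives $\theta=0$.
\end{proof}

Some nondegeneracy is necessary. The matrix potential KdV equation $w_t=w_{xxx}+3w_x^2$ and its higher flows contain no undifferentiated $w$, so they admit the reduction. They have $\rho=0$.

\subsection{Discretization of the method of characteristics}

Let $F$ be a noncommutative polynomial or power series in finitely many shifts $w(x+\ep n)$, $n\in{\mathbb Z}^N$, which vanishes when all its arguments coincide. By a {\bf lattice scheme} we mean
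\begin{equation}\label{scheme}
w_t=F/\ep\qquad\mbox{or}\qquad w(t+\ep)=w+F .
\end{equation}
Taylor expansion associates with it an element $P\in\cA_+[[\ep]]$. In the first case $P=F/\ep$. In the second, the map $w\mapsto w+F$ is the identity at $\ep=0$, and $\ep\partial_P$ is its formal logarithm. Commuting schemes give commuting elements.

\begin{theorem}
For $N\ge2$, no member of an integrable deformation of a nondegenerate pair comes from a lattice scheme. For $N=1$ and polynomial coefficients, if one member comes from a semi-discrete scheme, then $a=c\,\ep(\la-\la_*)$ with constants $c\ne0$ and $\la_*$. The pair is then Miura equivalent to combinations of the flows (\ref{latt}) for $w-\la_*$, with step $c\ep$, and of translations.
\end{theorem}

\begin{proof}
The first symbol of $F$ is a finite sum $\sum c_ne^{\ep n\cdot k}$ with $c_n\in\cO$. In the two cases (\ref{scheme}) it equals $\ep\Omega$ and $e^{\ep\Omega}-1$ respectively.

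For $N\ge2$ we have $\Omega=k\cdot r$. Choose $i$ with $r_i$ nonconstant in $\la$, and let $D$ be $\ep^{-1}$ times the derivative in the $i$-th component of $k$. Let $\pi(z)=\prod_{|j|\le j_0}(z-j)$, with $j_0$ large. Then $\pi(D)$ annihilates the finite sum and the constants. However,
\[
\pi(D)(\ep k\cdot r)=\pi'(0)\,r_i\ne0,\qquad \pi(D)e^{\ep k\cdot r}=\pi(r_i)\,e^{\ep k\cdot r}\ne0,
\]
a contradiction in both cases.

For $N=1$, comparison with (\ref{Om}) gives $r=\rho$, $a=\ep\alpha(\la)$, and $(\alpha\partial_\la)^j\rho=\sum_nn^{j+1}c_n$ for all $j\ge0$. The right sides have bounded degree, so $\deg\alpha\le1$. If $\alpha$ were constant, they would vanish for all large $j$. This forces $nc_n=0$ for every $n$, hence $\rho=0$. So $\deg\alpha=1$, and Theorem \ref{main} applies.
\end{proof}

For example, each of the two parents $w_t=w_xw$, $w_\tau=w_yw$ of SDYM has a linearizable discretization, but no two schemes (\ref{scheme}) for them commute. Likewise, let $\rho'(0)\ne0$ and let $\rho'$ have nonconstant direction. Then no lattice scheme for $w_t=K_\rho$ retains any flow $K_{\tilde\rho}$ other than combinations of $K_\rho$ and translations, even as a formal series.

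\section{Summary and future perspectives}

The two parents of \cite{ZS} belong to one family, on which the Frobenius reduction works uniformly. This family exhausts the integrable deformations of nondegenerate pairs. Viscous and lattice deformations exist only in one space dimension; in several, the only freedom besides the speeds is $\theta(\la)$. The following questions remain open.
\begin{enumerate}
\item Our Miura transformations, and the flows (\ref{flow}) for general $a$ and $\theta$, are formal series. We have not studied their convergence.
\item Equations special to one matrix size, in particular scalar ones, are not classified here. Neither are implicit or nonlocal schemes.
\item We have not treated pairs violating (A1)--(A3), or deformations containing constant matrices outside commutators.
\item It would be interesting to obtain closed forms of (\ref{zc}) for nonlinear $a(\la)$ and for nonconstant $\theta(\la)$.
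\end{enumerate}

\end{document}
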